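\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\def\mz{\mathbb{Z}}
\def\mq{\mathbb{Q}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bbr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\fa}{f_{\mathbf a}}
\newcommand{\fb}{f_{\mathbf b}}

\begin{document}
\title[Integrality by removing projectors]{Integrality of Kauffman brackets of graphs by removing projectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costantino proved that an explicit ratio of quantum factorials turns the Kauffman bracket of a colored framed trivalent graph into a monomial times an integral Laurent polynomial. We give a short proof of this theorem, including its statements on divisibility and on orientable framings, which uses no quantum groups. We remove the Jones-Wenzl projectors one at a time, and observe that after renormalization each removal produces only powers of $q^{1/2}$ as coefficients. The same argument gives integrality in the skein module of any oriented $3$-manifold.
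\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The Kauffman bracket $\br{G,col}$ of a colored framed trivalent graph $G\subset S^3$ is obtained by cabling the edges and placing a Jones-Wenzl projector on each of them (\cite{KL}, \cite{MV}). The projectors have denominators. These disappear when $G$ is a link, but they already survive for the theta graph. The following theorem of F. Costantino \cite{Co} controls them. Its complete form, which is what we prove, is Theorem \ref{teo:main}.

\begin{teo}[Costantino]\label{teo:intro}
For suitable integers $\mu,\nu$ one has
$$
\br{G,col}\,\frac{\prod_e[2col(e)]!}{\prod_v[a_v+b_v-c_v]!\,[b_v+c_v-a_v]!\,[c_v+a_v-b_v]!}\in(\sqrt{-1})^{\mu}q^{\frac{\nu}{4}}\mz[q^{\pm1}],
$$
where $e$ runs over the non-closed edges, $v$ runs over the vertices, and $a_v,b_v,c_v$ are the colors at $v$.
\end{teo}

The classical case $q=\pm1$ is due to S. Garoufalidis and R. van der Veen \cite{GV1}. For general $q$, the only earlier proof we know is that of \cite{Co}. It translates the bracket into a state-sum for $U_q(sl_2)$, rewrites the explicit Clebsch-Gordan coefficients of \cite{CFS} and the $R$-matrices of \cite{KM} in a well chosen basis, and then follows the parity of the exponents along the edges, state by state.

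Our proof works directly from the definition of the bracket. View the cabled graph as a collection of boxes (the projectors) joined by bands of parallel strands. The renormalization then has a factor $[n]!$ for each box on $n$ strands and a factor $1/[k]!$ for each band of $k$ strands. Expand one box as a sum of permutations, and group these according to how many strands go from each incoming band to each outgoing band. The result is a sum of diagrams of the same kind, and the factorials which appear are exactly those needed to renormalize them. By induction one is left with a colored link and one box of our choice. This last box accounts for the divisibility statement.

The local identity we use (Lemma \ref{lem:cosets}) is not new, although we prove it in full. It is the decomposition of a symmetrizer into double cosets, familiar from the $q$-Schur algebra \cite{DJ}. For two incoming and two outgoing bands it corresponds to the merge-split relation in \cite[Theorem 1]{Br}; see also \cite{BEEO}, and \cite{RT} for the relation between merges, splits and Jones-Wenzl projectors. Diagrams of boxes and bands with the above normalization appear in the proof of \cite[Lemma 2.3]{GV2}, as does the remark that inserting a box does not change their value; that paper takes integrality from \cite{Co}. Reducing closed webs to labeled circles by a local relation is also the idea of the annular evaluation algorithm of \cite{QR}. What we add is the use of the identity as a move which removes a box, and the induction which derives the theorem from it.

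\subsection{Structure of the paper}
Section \ref{sec:kauffman} fixes the definitions, lists the textbook facts we need, and establishes the move. In Section \ref{sec:main} we prove the theorem, deduce a version for skein modules, and work out an example.

\section{Kauffman brackets via networks of projectors}\label{sec:kauffman}
\subsection{The definition of the bracket}\label{sub:def}
Set $A=q^{\frac12}$, $[n]=\frac{q^n-q^{-n}}{q-q^{-1}}$ and $[n]!=[1][2]\cdots[n]$, with $[0]!=1$. Diagrams are drawn on $S^2$ and evaluated by Kauffman's rules: a crossing is $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial circle is $-[2]$. In the Temperley-Lieb algebra on $n$ strands we write $xy$ for $x$ stacked on top of $y$, and $e_k$ for the cup-cap at positions $k,k+1$. The positive crossing at these positions is $\hat s_k=A+A^{-1}e_k$.

For $\sigma\in\mathfrak S_n$, let $\hat\sigma$ be the positive braid inducing $\sigma$ in which any two strands cross at most once. Its number of crossings $T(\sigma)$ is the number of inversions of $\sigma$. The \emph{Jones-Wenzl projector} is
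\begin{equation}\label{eq:jw}
f_n=\frac{q^{-\binom n2}}{[n]!}\sum_{\sigma\in\mathfrak S_n}A^{3T(\sigma)}\hat\sigma .
\end{equation}

\begin{defi}[Colored KTG]
A \emph{knotted trivalent graph} (KTG) is a finite trivalent graph $G\subset S^3$ with a \emph{framing}, that is, a possibly non-orientable surface thickening it. Components without vertices are allowed and are called \emph{closed edges}. An \emph{admissible coloring} $col$ assigns an element of $\frac12\mz_{\geq0}$ to each edge, in such a way that $a+b-c$, $b+c-a$ and $c+a-b$ are non-negative integers whenever $a,b,c$ are the colors at a vertex.
\end{defi}

Take a diagram $D$ of $G$ in which the framing lies flat near the vertices. Along each edge $e$ it differs from the blackboard framing by some number $h_e\in\mz$ of half twists. If the framing is orientable we always choose $D$ with all $h_e=0$. To do so, turn the positive side of the surface upwards at every vertex, which makes each $h_e$ even, and trade full twists for kinks.

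Replace each edge $e$ of $D$ by $2col(e)$ parallel strands carrying one copy of $f_{2col(e)}$. At each vertex join the strands without crossings, with $a+b-c$ strands between the edges colored $a$ and $b$, and similarly for the other two pairs. Let $\br{D,col}\in\mq(A)$ be the value of the result. The \emph{Kauffman bracket} of $(G,col)$ is
\begin{equation}\label{eq:framing}
\br{G,col}=F\cdot\br{D,col},\qquad F=\prod_e\Big(\sqrt{-1}^{\,2col(e)}\,q^{col(e)^2+col(e)}\Big)^{h_e}.
\end{equation}
These are the conventions of \cite{Co}.

\subsection{Basic facts on projectors and inversions}
We use two standard properties of $f_n$; see \cite[Chapter 3]{KL} and \cite[Chapter 13]{Li}.
\begin{itemize}
\item[(P1)] $e_kf_n=f_ne_k=0$ for all $k$, and $f_n-1$ is a linear combination of non-empty products of the $e_k$.
\item[(P2)] The closure of $f_n$ around an annulus equals $S_n(z)$. Here $z^k$ stands for $k$ parallel copies of the core, and $S_n\in\mz[z]$ is given by $S_0=1$, $S_1=z$, $S_{n+1}=zS_n-S_{n-1}$. In particular the planar closure of $f_n$ has value $S_n(-[2])=(-1)^n[n+1]$.
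\end{itemize}
By (P1), $\hat s_kf_n=f_n\hat s_k=Af_n$, and $f_n$ \emph{absorbs} any projector placed on consecutive strands just above or below it. It is visible from (\ref{eq:jw}) that $f_n$ is unchanged by a rotation of the page through $180^\circ$.

We also use MacMahon's formula \cite[Proposition 1.7.1]{St}. An inversion of a word is a pair of positions whose letters are in strictly decreasing order. Summing over all words $w$ in which the letter $i$ occurs $m_i$ times, for $i=1,\dots,r$, one has
\begin{equation}\label{eq:macmahon}
\sum_w q^{2\inv(w)}=q^{\sum_{i<k}m_im_k}\,\frac{[m_1+\dots+m_r]!}{[m_1]!\cdots[m_r]!}.
\end{equation}
In particular the multinomial on the right lies in $\mz[q^{\pm1}]$. Taking all $m_i=1$ gives $\sum_{\sigma\in\mathfrak S_r}q^{2T(\sigma)}=q^{\binom r2}[r]!$.

\subsection{An explicit formula for a projector between smaller ones}
Let $n=a_1+\dots+a_r=b_1+\dots+b_s$, with positive summands. Divide the bottom endpoints of an $n$-strand braid into consecutive groups of sizes $a_i$, and the top endpoints into consecutive groups of sizes $b_j$. Put $\fa=f_{a_1}\otimes\dots\otimes f_{a_r}$ and $\fb=f_{b_1}\otimes\dots\otimes f_{b_s}$, where $\otimes$ is juxtaposition.

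The \emph{type} of $\sigma\in\mathfrak S_n$ is the matrix $M=(m_{ij})$, where $m_{ij}$ is the number of strands going from the $i$th bottom group to the $j$th top group. The types are the non-negative integer matrices with row sums $a_i$ and column sums $b_j$. Each type $M$ contains exactly one permutation $\sigma_M$ in which strands sharing a group, at the bottom or at the top, never cross. In $\hat\sigma_M$ the $m_{ij}$ strands from group $i$ to group $j$ are consecutive at both ends and run in parallel. The pairs of strands sharing no group are counted by
$$
x(M)=\sum_{i<k,\ j>l}m_{ij}m_{kl}\qquad\text{and}\qquad y(M)=\sum_{i<k,\ j<l}m_{ij}m_{kl}.
$$
In every permutation of type $M$ the pairs of the first kind cross and those of the second kind do not. Thus $T(\sigma_M)=x(M)$. Set $d(M)=x(M)-2y(M)$.

\begin{lemma}[Double cosets]\label{lem:cosets}
Summing over all types $M$, one has
$$
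\frac{[n]!}{\prod_i[a_i]!\,\prod_j[b_j]!}\ \fb\,f_n\,\fa=\sum_M\frac{A^{d(M)}}{\prod_{i,j}[m_{ij}]!}\ \fb\,\hat\sigma_M\,\fa .
$$
\end{lemma}

\begin{proof}
Let $\sigma$ have type $M$. If two strands of one bottom group cross, then so do two adjacent strands $k,k+1$ of that group. Then $\hat\sigma=\hat\tau\hat s_k$, where $\tau$ has type $M$ and one crossing fewer, and $\hat s_k\fa=A\fa$. The same holds at the top. Removing crossings in this way until we reach $\sigma_M$, we get
$$
\fb\,\hat\sigma\,\fa=A^{T(\sigma)-x(M)}\,\fb\,\hat\sigma_M\,\fa .
$$
By (\ref{eq:jw}), the permutations of type $M$ therefore contribute to $[n]!\,\fb f_n\fa$ the element $\fb\hat\sigma_M\fa$ multiplied by
\begin{equation}\label{eq:coef}
q^{-\binom n2}A^{-x(M)}\sum_{\sigma\text{ of type }M}q^{2T(\sigma)} .
\end{equation}

To compute the sum, label each top endpoint by the bottom group its strand comes from. The $j$th top group then spells a word $w_j$ in which the letter $i$ occurs $m_{ij}$ times. These words say which $a_i$ endpoints are reached from the $i$th bottom group, and it remains to choose the order $u_i\in\mathfrak S_{a_i}$ in which they are reached. So the permutations of type $M$ correspond bijectively to the choices of all the $u_i$ and $w_j$. Two crossing strands share a bottom group, or share only a top group, or share no group. Accordingly
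$$
T(\sigma)=\sum_iT(u_i)+\sum_j\inv(w_j)+x(M),
$$
and (\ref{eq:macmahon}) gives
$$
\sum_{\sigma\text{ of type }M}q^{2T(\sigma)}=q^{2x(M)+p}\ \frac{\prod_i[a_i]!\,\prod_j[b_j]!}{\prod_{i,j}[m_{ij}]!},
\qquad p=\sum_i\binom{a_i}2+\sum_j\sum_{i<k}m_{ij}m_{kj}.
$$
Here $p$ counts the pairs of strands sharing a group, so $p=\binom n2-x(M)-y(M)$. The power of $A$ in (\ref{eq:coef}) is thus $A^{x(M)-2y(M)}$.
\end{proof}

\subsection{Computing brackets via networks}\label{sub:networks}
\begin{defi}[Network]
A \emph{network} $N$ is a diagram made of finitely many disjoint rectangles, called \emph{boxes}, and finitely many arcs, called \emph{bands}. The bands run outside the boxes, cross as in a link diagram, and have their ends on the top or bottom sides of boxes. Each band $\beta$ has a positive integer \emph{width} $|\beta|$. For each box $B$, the widths of the band ends on the top and on the bottom must have the same positive sum $|B|$, the \emph{size} of $B$.

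Let $\br N$ be the value obtained by replacing each band $\beta$ by $|\beta|$ parallel strands and each box $B$ by $f_{|B|}$. The \emph{renormalized value} of $N$ is
$$
\bbr N=\br N\,\frac{\prod_B[\,|B|\,]!}{\prod_\beta[\,|\beta|\,]!}.
$$
\end{defi}

Whenever a construction produces a band of width $0$ or a box of size $0$, we erase it. A \emph{loop} at $B$ is a band with both ends on $B$. We call $B$ \emph{closed} if it has a loop of width $|B|$. Such a loop joins the top of $B$ to its bottom and is the only band meeting $B$, so the two together form a knot colored by $f_{|B|}$. The \emph{complexity} of a network is $\sum_B|B|^2$.

\begin{prop}[Removing a box]\label{prop:remove}
If $B$ is a non-closed box of a network $N$, then $\bbr N$ is a finite sum
$$
\bbr N=\sum_MA^{d(M)}\bbr{N_M},
$$
where each $N_M$ is a network of smaller complexity in which all the boxes of $N$ other than $B$ are still present, with the same sizes.
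\end{prop}

\begin{proof}
Let $n=|B|$. First cut each loop at $B$, of width $k$ say, into two bands by inserting a box of size $k$. The new projector is absorbed by $B$, and the renormalization gains one factor $[k]!$ in the numerator and one in the denominator. So $\bbr N$ does not change. The widths of these loops add up to at most $n$, and each is at most $n-1$ because $B$ is not closed. Hence the new boxes add at most $n(n-1)$ to the complexity. This is less than the $n^2$ we save by deleting $B$, which we now do.

The bands at the bottom and at the top of $B$, of widths $a_1,\dots,a_r$ and $b_1,\dots,b_s$, are now $r+s$ distinct bands, and each has its far end on another box. On each of them we may insert or erase a projector next to $B$ without changing the value: it slides along the band and is absorbed at the far end. So we may replace the projector $f_n$ in $B$ by $\fb f_n\fa$, apply Lemma \ref{lem:cosets}, and then erase $\fa$ and $\fb$ from every term.

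The term indexed by $M$ is then a network $N_M$, in which $B$ and its $r+s$ bands have been replaced by bands of widths $m_{ij}$ (Figure \ref{fig:move}). The band of width $m_{ij}$ runs along the $i$th old bottom band, through $\hat\sigma_M$, and along the $j$th old top band. The factorials on the left of Lemma \ref{lem:cosets} are those which $B$ and its bands contribute to $\bbr N$. The factorials on the right are those which the new bands contribute to $\bbr{N_M}$. All the other factorials are common to $N$ and $N_M$, and the formula follows.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9,line width=.9pt]
\draw (0,.8) rectangle (2,1.4);
\node at (1,1.1) {$B$};
\draw (.4,0)--(.4,.8) (1.6,0)--(1.6,.8) (.4,1.4)--(.4,2.2) (1.6,1.4)--(1.6,2.2);
\node[below] at (.4,0) {$a_1$};
\node[below] at (1.6,0) {$a_2$};
\node[above] at (.4,2.2) {$b_1$};
\node[above] at (1.6,2.2) {$b_2$};
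\node at (3.9,1) {$=\quad\displaystyle\sum_M A^{d(M)}$};
\draw (6.4,0)--(6.4,2.2) (9.2,0)--(9.2,2.2);
\draw (6.6,0)--(6.6,.5)--(9,1.7)--(9,2.2);
\draw (9,0)--(9,.5)--(8,1) (7.6,1.2)--(6.6,1.7)--(6.6,2.2);
\node[left] at (6.4,1.1) {$m_{11}$};
\node[right] at (9.2,1.1) {$m_{22}$};
\node[right] at (6.6,.2) {$m_{12}$};
\node[left] at (9,.2) {$m_{21}$};
\end{tikzpicture}
\caption{The move on renormalized networks when $r=s=2$. The four bands on the left lead to boxes other than $B$.}\label{fig:move}
\end{figure}

\section{Integrality}\label{sec:main}
For a KTG $G$ with an admissible coloring, let
$$
\bbr{G,col}=\br{G,col}\,\frac{\prod_{e\text{ not closed}}[2col(e)]!}{\prod_v[a_v+b_v-c_v]!\,[b_v+c_v-a_v]!\,[c_v+a_v-b_v]!}.
$$

\begin{teo}[Costantino {\cite[Theorem 3.2]{Co}}]\label{teo:main}
There are integers $\mu,\nu$ such that $(\sqrt{-1})^{-\mu}q^{-\frac\nu4}\bbr{G,col}$ lies in $\mz[q^{\pm1}]$ and is divisible in this ring by $[2col(e)+1]$ for every edge $e$. When the framing is orientable, one can take $\mu=0$ and $\nu$ even.
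\end{teo}

\begin{proof}
The cabling of a diagram $D$ described in Subsection \ref{sub:def} is a network $N$. It has a box of size $2col(e)$ for each edge $e$, three bands of widths $a_v+b_v-c_v$, $b_v+c_v-a_v$, $c_v+a_v-b_v$ for each vertex $v$, and one band of width $2col(e)$ for each closed edge $e$. The two factorials of a closed edge cancel, so
$$
\bbr{G,col}=F\cdot\bbr N .
$$
By (\ref{eq:framing}), $F$ is a power of $\sqrt{-1}$ times a power of $q^{\frac14}$, and $F=1$ in the orientable case. Edges colored $0$ impose no divisibility condition, and $\bbr N=1$ if all colors vanish. It therefore suffices to prove the following for every network $N$: if $c$ is the number of crossings between strands outside the boxes, and $B_0$ is any box, of size $n$ say, then
\begin{equation}\label{eq:goal}
\bbr N\in A^c\,[n+1]\,\mz[q^{\pm1}].
\end{equation}

We first show that $\bbr N\in[n+1]\,\mz[A^{\pm1}]$, by induction on the complexity. If some box $B\neq B_0$ is not closed, apply Proposition \ref{prop:remove} to $B$ and the inductive hypothesis to each $N_M$.

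Otherwise all boxes other than $B_0$ are closed. Each of them contributes $1$ to the renormalization, together with its loop. All the bands at $B_0$ are loops, so their widths $k_1,\dots,k_t$ add up to $n$, and
$$
\bbr N=\frac{[n]!}{[k_1]!\cdots[k_t]!}\,\br N .
$$
The multinomial lies in $\mz[q^{\pm1}]$. To compute $\br N$, use (P2) to replace each box other than $B_0$, with its loop, by an integer combination of parallel copies of that loop. Then apply Kauffman's rules in the disc complementary to $B_0$. This gives a $\mz[A^{\pm1}]$-combination of diagrams in which the $2n$ endpoints of $f_n$ are joined by disjoint arcs in that disc. If an arc joins two endpoints on the same side of $B_0$, then an innermost such arc joins adjacent endpoints, and the value is $0$ by (P1). The only other diagram is the planar closure of $f_n$, whose value is $(-1)^n[n+1]$. This completes the induction.

It remains to check the parity of the exponents of $A$. By Kauffman's rules, a link diagram with $k$ crossings has value in $A^k\mz[q^{\pm1}]$. Expand all the boxes of $N$ by (\ref{eq:jw}). A term with $k$ crossings inside the boxes is a link diagram with $c+k$ crossings, and its coefficient lies in $A^{3k}\mq(q)$. Hence $\bbr N\in A^c\mq(q)$. So $A^{-c}\bbr N/[n+1]$ belongs to $\mz[A^{\pm1}]\cap\mq(q)=\mz[q^{\pm1}]$, which is (\ref{eq:goal}).
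\end{proof}

The removal of boxes takes place in a neighborhood of the graph, so it also gives the following.

\begin{cor}
Let $(G,col)$ be a colored KTG with orientable framing in an oriented $3$-manifold $Y$. In the Kauffman bracket skein module of $Y$ over $\mq(A)$, the renormalized skein of $(G,col)$ is a $\mz[A^{\pm1}]$-linear combination of framed links.
\end{cor}

\begin{proof}
Orient the framing surface $S$, and identify a neighborhood of it with $S\times[-1,1]$ compatibly with the orientation of $Y$. Draw networks on $S$ instead of $S^2$. The proof of Proposition \ref{prop:remove} uses only isotopies and identities in Temperley-Lieb algebras, so it holds in the skein module of $S\times[-1,1]$. Apply it until all boxes are closed, and conclude by (P2).
\end{proof}

\subsection{An example}
\begin{example}[A theta graph]
Color the planar theta graph by $1,1,2$. Its network has boxes of sizes $2,2,4$ and four bands of width $2$. Let $B_0$ be the large box. Removing each small box gives a single term with coefficient $1$. This leaves $B_0$ with two loops of width $2$, so the renormalized value is $[5]\,[4]!/([2]!)^2$.

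As a check, remove the large box instead. The types are $\left(\begin{smallmatrix}2-k&k\\k&2-k\end{smallmatrix}\right)$ for $k=0,1,2$, with $d(M)=-8,-1,4$. The three networks have renormalized values $[3]^2$, $A^3[2][3]^2$ and $A^8[3]$, and indeed
$$
q^{-4}[3]^2+q\,[2][3]^2+q^6[3]=\frac{[3][4][5]}{[2]} .
$$
\end{example}

\end{document}
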